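\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsthm,amssymb,amsmath}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{\rr^n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tp}{top}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Solvability of the divergence equation is equivalent\\
to a capacitary John condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract.} Let $\Omega\subset\rn$, $n\ge2$, be an arbitrary bounded domain and let $1<p<\infty$. We prove that the equation $\dv\mathbf v=f$ has a solution in $W^{1,p}_0(\Omega)^n$ for every $f\in L^p_0(\Omega)$ if and only if $\Omega$ satisfies John's condition with the distance to the boundary replaced by the $p$-capacitary distance. For $p>n$ this means that $\Omega$ is a John domain. We also show that the Poincar\'e inequality with weight $\dist(x,\partial\Omega)^p$ on the gradient side characterizes John domains. No separation, connectivity or thickness hypothesis on the boundary is needed.
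\end{minipage}
\end{center}
\vspace{0.5cm}

\section{Introduction}

In this paper we determine the bounded domains on which the divergence equation can be solved with zero boundary values.

Let $\Omega\subset\rn$, $n\ge 2$, be a bounded domain, let $p\in(1,\infty)$, and write $L^p_0(\Omega)$ for the functions in $L^p(\Omega)$ with mean value zero. As usual, $W^{1,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $W^{1,p}(\Omega)$. The problem $\mathrm{div}_{p,0}$ is called \emph{solvable} on $\Omega$ if there is a constant $C_d$ such that every $f\in L^p_0(\Omega)$ admits $\mathbf v\in W^{1,p}_0(\Omega)^n$ with
\begin{equation}\label{div}
\dv\mathbf v=f,\qquad \|D\mathbf v\|_{L^p(\Omega)}\le C_d\|f\|_{L^p(\Omega)}.
\end{equation}
For $p=2$ this is the inf-sup condition for the Stokes system.

Solvability on Lipschitz domains is classical; see \cite{bb03} and the references there. Acosta, Dur\'an and Muschietti \cite{adm06} extended it to John domains, and another proof is given in \cite{drs10}. Put $\rho(x):=\dist(x,\rn\setminus\Omega)$.

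\begin{defn}[John domain]
A bounded domain $\Omega$ is a John domain if there are $x_0\in\Omega$ and $c_J\in(0,1]$ such that every $x\in\Omega$ is joined to $x_0$ by a curve $\gamma:[0,l]\to\Omega$, parametrised by arclength and starting at $x$, with $\rho(\gamma(t))\ge c_Jt$ for all $t\in[0,l]$.
\end{defn}

The known converse results assume the separation property of Buckley and Koskela \cite{bk95}, which holds for instance on finitely connected plane domains. Under this assumption, solvability of $\mathrm{div}_{p,0}$ implies the John condition. This is due to Acosta et al.\ \cite{adm06} for $p<n$, to Jiang, Kauranen and Koskela \cite{jkk14} for $p>n$, and to Jiang and Kauranen \cite{jk17} for all $p$, including $p=n$. On arbitrary bounded domains, Dur\'an et al.\ \cite{dmrt10} relate weighted versions of \eqref{div} to weighted Poincar\'e inequalities. Russ \cite[Question 3]{ru13} asked for a characterization of the domains on which $\mathrm{div}_{p,0}$ is solvable; see the discussion in \cite{jk17}.

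For $p\le n$ the answer cannot be the John condition. Deleting a discrete set from a ball may destroy that condition, and it does not change $W^{1,p}_0$. Nor is it enough to disregard sets of capacity zero, since the constant $C_d$ stays bounded on finely perforated domains with sufficiently small holes \cite{al91,dfl17}. We therefore use a distance that ignores the parts of the complement of small relative capacity. For compact $K\subset\rn$ let
$$\Capa_p(K):=\inf\Big\{\int_\rn(|h|^p+|\nabla h|^p)\,dx:\ h\in C_c^\infty(\rn),\ h\ge1\text{ on }K\Big\},$$
and for $x\in\rn$ and $r,\theta>0$ let
\begin{align*}
\kappa_p(x,r)&:=\Capa_p\big(\{z:\ |z|\le1,\ x+rz\notin\Omega\}\big),\\
\rho_{p,\theta}(x)&:=\inf\{r>0:\ \kappa_p(x,r)>\theta\}.
\end{align*}
For $p=2<n$ this is, up to normalization, the capacitary distance of Maz'ya \cite[Problem 8]{ma18}. Its Hardy inequality was recently proved in \cite{cxyyz}; we shall not use that result.

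\begin{defn}[capacitary John domain]\label{d1.2}
A bounded domain $\Omega$ is a $(p,\theta)$-John domain if there are $x_0\in\Omega$ and $c_J\in(0,1]$ such that every $x\in\Omega$ is joined to $x_0$ by a curve $\gamma:[0,l]\to\Omega$, parametrised by arclength and starting at $x$, with
$$\rho_{p,\theta}(\gamma(t))\ge c_Jt\qquad\text{for all }t\in[0,l].$$
\end{defn}

Since $\rho_{p,\theta}\ge\rho$, John domains have this property for all $p$ and $\theta$. The property becomes weaker as $\theta$ increases. Our main result answers the question of Russ for all bounded domains and all exponents.

\begin{thm}\label{t1.1}
Let $n\ge2$ and $p\in(1,\infty)$. There is $\theta_0=\theta_0(n,p)>0$ such that, for every bounded domain $\Omega\subset\rn$, the following are equivalent:

(i) $\mathrm{div}_{p,0}$ is solvable on $\Omega$;

(ii) $\Omega$ is a $(p,\theta)$-John domain for every $\theta>0$;

(iii) $\Omega$ is a $(p,\theta_0)$-John domain.

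\noindent The constant $c_J$ in (ii) can be taken to depend only on $n,p,\theta,C_d$, and $C_d$ can be taken to depend only on $n$, $p$ and the constant $c_J$ in (iii).
\end{thm}

The next theorem removes the separation property from \cite[Theorem 1.1]{jkk14} in every case where this is possible.

\begin{thm}\label{t1.2}
For every bounded domain $\Omega\subset\rn$, $n\ge2$, the following are equivalent:

(i) $\Omega$ is a John domain;

(ii) $\mathrm{div}_{p,0}$ is solvable for some (every) $p\in(n,\infty)$;

(iii) for some (every) $p\in(1,\infty)$, each $f\in L^p_0(\Omega)$ is the divergence of a field $\mathbf v\in W^{1,p}_0(\Omega)^n$ with $\|\mathbf v/\rho\|_{L^p(\Omega)}+\|D\mathbf v\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}$;

(iv) for some (every) $p\in(1,\infty)$ and each $f\in L^p_0(\Omega)$ there is $\mathbf v$ with $\|\mathbf v/\rho\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}$ and $\int_\Omega\mathbf v\cdot\nabla g=-\int_\Omega fg$ for all $g\in W^{1,p/(p-1)}(\Omega)$.
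\end{thm}

Under the separation property, solvability does not depend on $p$ \cite{jk17}. In general it does, and the possibilities can be listed.

\begin{cor}\label{c1.1}
The set of $p\in(1,\infty)$ for which $\mathrm{div}_{p,0}$ is solvable on a given bounded domain in $\rn$ is $\emptyset$, $(1,\infty)$, or one of the intervals $(1,p_0)$, $(1,p_0]$ with $1<p_0\le n$. Each of these sets occurs, and $(1,\infty)$ occurs exactly for John domains.
\end{cor}

The harder part of Theorem \ref{t1.1} is that (iii) implies (i). The balls along a capacitary John curve may meet the complement of $\Omega$. A vector field supported in these balls has to be cut off near the complement, and this changes its divergence. We cut off the $i$-th component by a function whose $i$-th derivative is small, at the expense of its other derivatives. The idea of favouring one derivative in this way comes from Bourgain and Brezis \cite{bb03}. The main step, Proposition \ref{p-glue}, does this at all scales at once without letting the errors accumulate. We combine it with a version of Lerner's decomposition by local oscillations \cite{le10}.

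Section 2 deals with the weighted Poincar\'e inequality. In Section 3 we express Definition \ref{d1.2} through chains of cubes and show that solvability produces such chains. Section 4 contains the converse, and the results stated above are deduced in Section 5.

We write $q=p/(p-1)$, $\|\cdot\|_s$ for the $L^s$-norm, $u_E$ for the mean of $u$ on $E$, and $M$ for the Hardy--Littlewood maximal operator. Functions in $L^s(\Omega)$ or $W^{1,p}_0(\Omega)$ are extended by zero. The positive constants $C$ and $c$ may change between occurrences, and depend only on $n$ and $p$ unless we say otherwise.

\section{The weighted Poincar\'e inequality}

Under the separation property, the following theorem is contained in \cite[Theorem 2.1]{jkk14}. We prove it by the classical principle that a spectral gap forces exponential volume growth, applied to the quasihyperbolic metric.

\begin{thm}\label{t2.1}
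Let $1\le s<\infty$. A bounded domain $\Omega$ is a John domain if and only if there is $C$ such that
\begin{equation}\label{P}
\int_\Omega|u-u_\Omega|^s\,dx\le C\int_\Omega|\nabla u|^s\rho^s\,dx
\end{equation}
for all $u\in C^\infty(\Omega)\cap L^1(\Omega)$. For the John condition it suffices that \eqref{P} hold for $u\in C_c^\infty(\Omega)$.
\end{thm}

\begin{proof}
It is known that \eqref{P} holds on John domains; see \cite[Theorem 2.1]{km00} and \cite{jkk14}. Suppose that it holds on $C_c^\infty(\Omega)$, and hence, by mollification, for Lipschitz functions with compact support in $\Omega$. In this proof constants may depend on $\Omega$ and $s$. Fix $x_0\in\Omega$ and $B_0=B(x_0,\rho(x_0)/2)$. If $u=0$ on $B_0$, then $|u_\Omega||B_0|^{1/s}\le\|u-u_\Omega\|_{L^s(\Omega)}$, so \eqref{P} holds with $|u|^s$ on the left.

Let $k(x,y)$ be the infimum of $\int_\gamma\rho^{-1}$ over curves joining $x$ to $y$ in $\Omega$. Along a curve from $x$ with $\int_\gamma\rho^{-1}\le j$ we have $e^{-j}\le\rho/\rho(x)\le e^j$, so its length is at most $je^j\rho(x)$. Fix $x$ and put $U_j=\{y:k(x,y)<j\}$. If $U_{j+1}\cap B_0=\emptyset$, we test with $u=\min\{1,(j+1-k(x,\cdot))_+\}$. Since $\rho|\nabla u|\le\chi_{U_{j+1}\setminus U_j}$ a.e., this gives $|U_j|\le C|U_{j+1}\setminus U_j|$. Also $U_1\supset B(x,\rho(x)/2)$. Thus
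$$|U_j|\ge(1+1/C)^{j-1}|B(x,\rho(x)/2)|\qquad\text{if }U_j\cap B_0=\emptyset.$$
On the other hand, if $\rho<2\rho(x)$ on $U_j$, then $U_j\subset B(x,2j\rho(x))$. These two conclusions are incompatible for some $j=j_0$ independent of $x$.

Hence every $x$ can be joined either to $B_0$ or to a point $y$ with $\rho(y)\ge2\rho(x)$, by a curve of length at most $C\rho(x)$ on which $\rho\ge c\rho(x)$. Iterate. As $\rho$ is bounded, we reach $B_0$ after finitely many steps, and we finish with a segment to $x_0$. The values of $\rho$ at the successive starting points at least double, so the resulting curve satisfies the John condition.
\end{proof}

\section{The capacitary John condition}

From now on $p$ is fixed and $\kappa=\kappa_p$. Dyadic cubes are half-open. A cube $Q$ has centre $x_Q$ and side $\ell(Q)$, and $aQ$ is the concentric closed cube of side $a\ell(Q)$. Put
$$A:=5\sqrt n,\qquad B_Q:=\overline B(x_Q,A\ell(Q)).$$
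Then $5Q\subset B_Q$, and $B_R\subset B_Q$ for dyadic cubes $R\subset Q$. A dyadic cube $Q$ is \emph{$\theta$-good} if $\kappa(x_Q,A\ell(Q))\le\theta$. Two dyadic cubes are \emph{neighbours} if their closures meet and the ratio of their sides is $1/2$, $1$ or $2$. A \emph{chain} is a finite sequence of dyadic cubes in which consecutive ones are neighbours.

We start with three standard facts; the last is Maz'ya's inequality \cite{ma85}.

\begin{lem}\label{l-cap}
(a) $|B(x,r)\setminus\Omega|\le\kappa(x,r)r^n$.

(b) If $B(y,s)\subset B(x,r)$, then $\kappa(y,s)\le(r/s)^n\kappa(x,r)$.

(c) If $v$ is Lipschitz and vanishes on $\overline B(x,r)\setminus\Omega$, then
$$\kappa(x,r)\int_{B(x,2r)}|v|^p\le Cr^p\int_{B(x,2r)}|\nabla v|^p.$$
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the definition and a change of variables. In (c) let $x=0$, $r=1$ and $a=v_{B(0,2)}$. If $a\ne0$, test the capacity with $1-v/a$ times a cut-off function. The Poincar\'e inequality gives $\kappa(0,1)|a|^p\le C\int_{B(0,2)}|\nabla v|^p$. Since $\kappa\le C$, another use of that inequality proves (c).
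\end{proof}

The next lemma says that most lines parallel to an axis cross a good cube far from the complement, in the capacitary sense. Set $\eta:=2^{-n-2}/(3n)$.

\begin{lem}\label{l-Z}
There are $\theta_1\in(0,1)$, $C_1\ge1$ and $m\in\mathbb N$, depending only on $n,p$, with the following property. If $0<\theta\le\theta_1$ and $Q$ is $\theta$-good, there is an open set $Z_Q$ such that:

(a) the projection of $Z_Q$ onto each coordinate hyperplane has measure at most $\eta\ell(Q)^{n-1}$;

(b) if $x\in3Q\setminus Z_Q$, then $x\in\Omega$ and $\kappa(x,r)\le C_1\theta(r/\ell(Q))^{p-1}$ for $0<r\le\ell(Q)$;

(c) every dyadic cube $R\subset Q$ that meets $Q\setminus Z_Q$ is $C_1\theta$-good. If in addition $\ell(R)\le2^{-m}\ell(Q)$, then $R$ and its neighbours are $\theta$-good.
\end{lem}

\begin{proof}
Let $\ell(Q)=1$. Choose $h\in C_c^\infty(\rn)$ with $h\ge1$ on $B_Q\setminus\Omega$ and $\int e\le C\theta$, where $e=|h|^p+|\nabla h|^p$. Let
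$$Z_Q:=\Big\{x:\ \int_{B(x,r)}e>\Lambda\theta r^{n-1}\text{ for some }r\in(0,2]\Big\}.$$
By the $5r$-covering lemma, $Z_Q$ is covered by balls whose radii satisfy $\sum r_j^{n-1}\le C/\Lambda$. This gives (a) for a large $\Lambda=\Lambda(n,p)$.

Let $x\in3Q\setminus Z_Q$. Then $|h_{B(x,r)}|\le C\theta^{1/p}$ for $1\le r\le2$, and the Poincar\'e inequality gives $|h_{B(x,r)}-h_{B(x,r/2)}|\le C\theta^{1/p}r^{1/q}$ for $r\le2$. For small $\theta_1$ it follows that $|h_{B(x,r)}|\le1/2$ for all $r\le2$, and so $|h(x)|\le1/2$. Since $\overline B(x,1)\subset B_Q$, we have $x\in\Omega$. Lemma \ref{l-cap}(c) with $v=(1-h)_+$ gives $\kappa(x,r)\le C\theta r^{p-1}$ for $r\le1$. This is (b).

If $x\in R\setminus Z_Q$ and $R'$ is $R$ or a neighbour of $R$, then $B_{R'}\subset B(x,2A\ell(R'))$. By the last estimate and Lemma \ref{l-cap}(b), $R'$ is $\theta$-good when $\ell(R)\le2^{-m}$ and $m$ is large. If $\ell(R)>2^{-m}$, then $R$ is $2^{mn}\theta$-good because $B_R\subset B_Q$.
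\end{proof}

In particular, a $\theta$-good cube with $\theta\le\theta_1$ satisfies
\begin{equation}\label{big}
|Q\cap\Omega|\ge|Q\setminus Z_Q|\ge\tfrac34|Q|,\qquad \ell(Q)\le2\diam\Omega.
\end{equation}
Call a $\theta$-good cube \emph{$\theta$-critical} if one of its neighbours is not $\theta$-good. By Lemma \ref{l-Z}(c), a point lies in at most $m$ of the sets $Q\setminus Z_Q$ with $Q$ $\theta$-critical. Hence, for $\theta\le\theta_1$ and every ball $B$,
\begin{equation}\label{pack}
\sum_{Q\subset B,\ Q\ \theta\text{-critical}}|Q|\le2m|B|.
\end{equation}

\begin{defn}[chain condition]
Let $0<\theta\le\theta_1/C_1$. The domain $\Omega$ satisfies the $\theta$-chain condition with constant $L$ if there is a $\theta$-good cube $Q_*$ with the following property. Every $\theta$-good cube $Q$ is joined, by a chain of at most $L$ cubes that are all $C_1\theta$-good, either to $Q_*$ or to a $\theta$-good cube of side larger than $\ell(Q)$.
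\end{defn}

For $x,y\in\rn$ and $0\le i\le n$ write
\begin{equation}\label{zi}
z_i(x,y):=(y_1,\dots,y_i,x_{i+1},\dots,x_n).
\end{equation}
These points are the vertices of a polygon from $x$ to $y$ whose $i$-th side is parallel to the $i$-th axis. If $(x,y)$ is uniformly distributed in $3Q\times3Q$, then each $z_i$ is uniformly distributed in $3Q$.

\begin{prop}\label{p-chain}
Let $0<\theta\le\theta_1/C_1$.

(a) A $(p,2^{-n}\theta)$-John domain satisfies the $\theta$-chain condition with $L=L(n,p,c_J)$.

(b) A domain satisfying the $\theta$-chain condition is $(p,C_1^2\theta)$-John with $c_J=c_J(n,L)$.
\end{prop}

\begin{proof}
(a) Write $d=\rho_{p,2^{-n}\theta}$. By Lemma \ref{l-cap}(b),
\begin{equation}\label{dgood}
\text{a dyadic cube $R$ is $\theta$-good if $d(z)\ge2A\ell(R)$ for some $z\in R$.}
\end{equation}
In particular $d(x_0)<\infty$, by \eqref{big}. Let $Q_*$ be the largest dyadic cube containing $x_0$ with $2A\ell(Q_*)\le d(x_0)$. Put $t_1=d(x_0)/c_J$. Every curve in Definition \ref{d1.2} has length at most $t_1$, so $t_1\ge\frac12\diam\Omega$.

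Let $Q$ be $\theta$-good, pick $x\in Q\setminus Z_Q$, and let $\gamma$ be its curve, extended by the constant value $x_0$ to $[0,t_1]$. Then $d(\gamma(t))\ge c_Jt$ on $[0,t_1]$. Let $t_0=a\ell(Q)$, with $a\in(0,1/4]$ to be chosen; by \eqref{big}, $t_0\le t_1$. Let $R(t)$ be the largest dyadic cube containing $\gamma(t)$ with $2A\ell(R(t))\le c_J\max\{t,t_0\}$. For $t\ge t_0$ it is $\theta$-good by \eqref{dgood}. For $t\le t_0$, the ball $B_{R(t)}$ lies in $B(x,2t_0)$ and has radius at least $c_Jt_0/4$. By Lemmas \ref{l-cap}(b) and \ref{l-Z}(b), $R(t)$ is again $\theta$-good if we fix $a$ with $(8/c_J)^nC_1(2a)^{p-1}\le1$.

Put $t_2=\min\{t_1,4A\ell(Q)/c_J\}$. Either $R(t_2)=Q_*$ or $\ell(R(t_2))=2\ell(Q)$. There are at most $C(n,p,c_J)$ distinct cubes $R(t)$ with $0\le t\le t_2$, and by the continuity of $\gamma$ they contain a chain from $R(0)$ to $R(t_2)$. Finally, the dyadic cubes between $R(0)$ and $Q$ are $C_1\theta$-good by Lemma \ref{l-Z}(c), and there are at most $C(n,p,c_J)$ of them.

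(b) Apply Lemma \ref{l-Z} with $C_1\theta$ in place of $\theta$ to each $C_1\theta$-good cube $Q$. The proportion of pairs $(x,y)\in3Q\times3Q$ whose polygon \eqref{zi} meets $Z_Q$ is at most $n\eta3^{1-n}$. So there is $y_Q\in3Q$ such that the polygon from $x$ to $y_Q$ avoids $Z_Q$ for all $x\in3Q$ outside a set of measure at most $2^{-n-2}|Q|$. Let $Q,Q'$ be $C_1\theta$-good neighbours with $\ell(Q')\le\ell(Q)$. Then $Q'\subset3Q\cap3Q'$, and the two exceptional sets do not cover $Q'$. Thus $y_Q$ and $y_{Q'}$ are joined by a curve in $\Omega$ of length at most $C\ell(Q')$ on which $\rho_{p,C_1^2\theta}\ge\ell(Q')$.

Let $x_0=y_{Q_*}$. Given $x\in\Omega$, choose a dyadic cube $P_0\ni x$ with $B_{P_0}\subset\Omega$. On the segment from $x$ to $y_{P_0}$ we have $\rho\ge\ell(P_0)$. The chain condition and \eqref{big} give $\theta$-good cubes $P_0,P_1,\dots,P_j=Q_*$ whose sides at least double at each step except possibly the last. Following the chains, we join $y_{P_i}$ to $y_{P_{i+1}}$ by a curve in $\Omega$ of length at most $CL2^L\ell(P_i)$ on which $\rho_{p,C_1^2\theta}\ge2^{-L}\ell(P_i)$. The concatenation is the required curve.
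\end{proof}

We shall use \eqref{div} in its dual form. For $u\in L^q(\Omega)$ let
$$[u]:=\sup\Big\{\int_\Omega u\dv\mathbf v\,dx:\ \mathbf v\in C_c^\infty(\Omega)^n,\ \|D\mathbf v\|_p\le1\Big\}.$$
A bounded operator between Banach spaces is onto exactly when its adjoint is bounded below. Applied to $\dv:W^{1,p}_0(\Omega)^n\to L^p_0(\Omega)$, this shows that $\mathrm{div}_{p,0}$ is solvable if and only if the Ne\v cas inequality
\begin{equation}\label{N}
\|u-u_\Omega\|_{L^q(\Omega)}\le C_0[u],\qquad u\in L^q(\Omega),
\end{equation}
holds. The best constants $C_0$ and $C_d$ are comparable.

\begin{prop}\label{p-nec}
If \eqref{N} holds, then $\Omega$ satisfies the $\theta$-chain condition for every $\theta\in(0,\theta_1/C_1]$, with $L=L(n,p,\theta,C_0)$.
\end{prop}

\begin{proof}
Here constants may also depend on $\theta$ and $C_0$. If a dyadic cube $P$ is not $\theta$-good, Lemma \ref{l-cap}(c) gives
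\begin{equation}\label{bad}
\int_P|\mathbf v|^p\le C\ell(P)^p\int_{2B_P}|D\mathbf v|^p,\qquad\mathbf v\in C_c^\infty(\Omega)^n.
\end{equation}
Let $Q_*$ be a $\theta$-good cube of maximal side. Summing \eqref{bad} over the cubes of side $2\ell(Q_*)$, we get $\|\mathbf v\|_p\le C\ell(Q_*)\|D\mathbf v\|_p$. So \eqref{N}, applied to the coordinate functions, yields $\int_\Omega|x-x_\Omega|^q\,dx\le C\ell(Q_*)^q|\Omega|$, where $x_\Omega$ is the barycentre of $\Omega$. By Chebyshev's inequality, half of $\Omega$ lies in a ball of radius $C\ell(Q_*)$. Therefore
\begin{equation}\label{vol}
|\Omega|\le C|Q_*|.
\end{equation}

Let $Q$ be $\theta$-good. Translating and dilating the domain together with the grid, we assume that $x_Q=0$ and $\ell(Q)=1$. Let $H\ge4\sqrt n$ and $k_0\in\mathbb N$ be parameters, to be fixed below; the constants $C,c$ do not depend on them. By \eqref{pack}, there is $k\in\{1,\dots,k_0\}$ such that the $C_1\theta$-critical cubes of side $2^{-k}$ that meet $B(0,H)$ have total volume at most $CH^n/k_0$.

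Let $\mathcal G$ consist of the $C_1\theta$-good cubes of side $2^{-k}$ that meet $B(0,H)$. Let $\mathcal D$ consist of the cubes that are joined, by a chain in $\mathcal G$, to a cube of $\mathcal G$ meeting $Q\setminus Z_Q$. Denote their union by $U$. By Lemma \ref{l-Z}(c), $U\supset Q\setminus Z_Q$, and each $R\in\mathcal D$ is joined to $Q$ by a chain of $C_1\theta$-good cubes whose length is bounded in terms of $n,H,k_0$.

{\bf Case 1.} For some $R\in\mathcal D$, all dyadic cubes $P\supset R$ with $\ell(P)\le2$ are $\theta$-good. Then $Q$ is joined to a $\theta$-good cube of side $2$, as required.

{\bf Case 2.} Every $R\in\mathcal D$ lies in a dyadic cube of side at most $2$ that is not $\theta$-good. The balls $2B_P$ of one generation have bounded overlap, and $\sum_{j\ge-1}2^{-jp}<\infty$. So \eqref{bad} gives
\begin{equation}\label{PU}
\|\mathbf v\|_{L^p(U)}\le C\|D\mathbf v\|_p,\qquad\mathbf v\in C_c^\infty(\Omega)^n.
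\end{equation}
Put
$$\xi(x)=(1-|x|/H)_+^{2n},\qquad u=\xi\chi_{U\cap\Omega},\qquad X=\|\xi\|_{L^q(U)}.$$
Since $U\cap\Omega\supset Q\setminus Z_Q$, we have $X\ge\|u\|_q\ge c$. On a cube of $\mathcal D$ at distance at least $\sqrt n$ from $\partial B(0,H)$, the function $\xi$ varies by a bounded factor. The other cubes contribute at most $CH^{n-2nq}\le C$ to $X^q$. With \eqref{big}, this shows that $X\le C\|u\|_q$. Moreover $|\nabla\xi|=2nH^{-1}\xi^{1-1/(2n)}$, so H\"older's inequality gives
\begin{equation}\label{gradxi}
\|\nabla\xi\|_{L^q(U)}\le CH^{-1+1/(2q)}X^{1-1/(2n)}\le CH^{-1/2}X.
\end{equation}

Let $\mathbf v\in C_c^\infty(\Omega)^n$ with $\|D\mathbf v\|_p\le1$. Then
$$\int_\Omega u\dv\mathbf v=\int_U\xi\dv\mathbf v\le\int_U|\nabla\xi||\mathbf v|+\int_{\partial U\cap B(0,H)}|\mathbf v|\,d\mathcal H^{n-1}.$$
A face of $\partial U$ that meets $B(0,H)$ separates some $R\in\mathcal D$ from a cube $R'\notin\mathcal G$ of the same size. Thus $R'$ is not $C_1\theta$-good, and $R$ is $C_1\theta$-critical. By the trace inequality on $R'$ and \eqref{bad},
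$$\int_{\partial R'}|\mathbf v|\,d\mathcal H^{n-1}\le C\int_{R'}\big(2^k|\mathbf v|+|D\mathbf v|\big)\le C|R|^{1/q}\|D\mathbf v\|_{L^p(2B_{R'})}.$$
We sum over the faces by H\"older's inequality and use the choice of $k$. Together with \eqref{PU} and \eqref{gradxi}, this gives
\begin{equation}\label{small}
[u]\le C\big(H^{-1/2}+(H^n/k_0)^{1/q}\big)\|u\|_q.
\end{equation}

If $u=0$ on $Q_*\setminus Z_{Q_*}$, then \eqref{big}, \eqref{vol} and \eqref{N} give $\|u\|_q\le C\|u-u_\Omega\|_{L^q(\Omega)}\le C[u]$. Fix $H$, and then $k_0$, so large that this contradicts \eqref{small}. Some $R\in\mathcal D$ must then meet $Q_*\setminus Z_{Q_*}$, and $R\subset Q_*$ because $\ell(Q_*)\ge1$. If $\ell(Q_*)\ge2^{m+1}$, Lemma \ref{l-Z}(c) would put us in Case 1. Hence $\ell(Q_*)\le2^m$. The dyadic cubes between $R$ and $Q_*$ are $C_1\theta$-good, there are at most $k_0+m+1$ of them, and they complete a chain from $Q$ to $Q_*$.
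\end{proof}

\section{The divergence equation}

The goal of this section is the converse of Proposition \ref{p-nec}.

\begin{thm}\label{t-suf}
There is $\theta_2=\theta_2(n,p)\in(0,\theta_1]$ such that the $(\theta_2/C_1)$-chain condition implies \eqref{N}, with $C_0=C_0(n,p,L)$.
\end{thm}

For $s>0$ and $0\le g\in L^p(\rn)$ we use the truncated Riesz potential
$$I_sg(y):=\int_\rn\big(|z|^{1-n}-s^{1-n}\big)_+\,g(y-z)\,dz.$$
The gradient of its kernel is the principal value of $(1-n)z|z|^{-n-1}\chi_{\{|z|<s\}}$. Hence
\begin{equation}\label{Iup}
I_sg\le Cs\,Mg,\qquad|\nabla I_sg|\le C\mathcal R^*g\quad\text{a.e.},
\end{equation}
where $\mathcal R^*g(y)=\sup_{\varepsilon>0}\big|\int_{|z|>\varepsilon}z|z|^{-n-1}g(y-z)\,dz\big|$. Both $M$ and $\mathcal R^*$ are bounded on $L^p(\rn)$; see \cite[Chapters I and II]{st70}. The kernel is at least $\frac12|z|^{1-n}$ for $|z|\le s/2$, so we also have
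\begin{equation}\label{Ilow}
I_sg(y)\ge c\sum_{j:\,2^{-j}\le s/2}2^{-j}g_{B(y,2^{-j})}.
\end{equation}

The following lemma is known \cite[Section 5.2]{ah96}. We include a short proof.

\begin{lem}\label{l-lip}
If $K\subset\overline B(0,A)$ is compact and $\Phi:\rn\to\rn$ is $1$-Lipschitz, then $\Capa_p(\Phi K)\le C\Capa_p(K)$.
\end{lem}

\begin{proof}
Let $h$ be admissible for $K$. At the cost of a constant factor we assume that $h$ is supported in $B(0,2A)$. Fix a power of two $\ell_0\ge3A$. For dyadic cubes $R$ of side at most $\ell_0$ put $a_R=|\nabla h|_{3R}$. The pointwise bound of $h$ by the Riesz potential of $|\nabla h|$ gives $1\le C\sum_{R\ni x}\ell(R)a_R$ for $x\in K$. For $k\in\mathbb Z$ let $\mathcal M_k$ be the family of maximal such cubes with $a_R>2^k$, and put
$$g:=\sup_k\sup_{R\in\mathcal M_k}2^k\chi_{B(\Phi x_R,A\ell(R))}.$$
Then $\|g\|_p^p\le C\sum_k2^{kp}|\{M|\nabla h|>c2^k\}|\le C\|\nabla h\|_p^p$. If $x\in R$, then $g\ge a_R/2$ on $B(\Phi x,\ell(R))$. So $I_{2\ell_0}g\ge c$ on $\Phi K$, by \eqref{Ilow}. This potential is lower semicontinuous and compactly supported, and by \eqref{Iup} its $W^{1,p}$-norm is at most $C\|\nabla h\|_p$. A mollification of $(2/c)I_{2\ell_0}g$ is admissible for $\Phi K$.
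\end{proof}

Let $N\ge1$ be an integer, to be chosen at the end of the section, and put
$$\delta:=2^{-N},\qquad p_1:=p+n,\qquad p_2:=p+2n.$$
The constants $C,c$ below do not depend on $N$. Given a dyadic cube $Q$, divide $3Q$ into closed \emph{cells} of side $\delta\ell(Q)$. An \emph{$i$-row} is the union of all cells with a given projection along the $i$-th axis.

The next lemma assigns to a good cube $Q$ a union $G_1(Q)$ of $1$-rows. We state it for a cube of side $1$ centred at the origin, and write $x=(x_1,x')$. Translation, dilation and permutation of coordinates then define $G_i(Q)$ for every good $Q$ and every $i$.

\begin{lem}\label{l-rows}
Let $0<\theta\le1$ and let $Q$ be $\theta$-good, with $\ell(Q)=1$ and $x_Q=0$. There are a union $G_1(Q)$ of $1$-rows with $|3Q\setminus G_1(Q)|\le C\theta$, and Lipschitz functions $\zeta=\zeta(x')$ and $\varphi=\varphi(x)$ with values in $[0,1]$, such that:

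(a) $\zeta=1$ on $G_1(Q)$, $\zeta=0$ for $x'\notin[-2,2]^{n-1}$, and $|\nabla\zeta|\le1/\delta$;

(b) $\varphi=0$ in a neighbourhood of $5Q\setminus\Omega$, $\|\partial_1\varphi\|_p\le C\delta^{1/q}$, and $\|\nabla\varphi\|_p\le C\delta^{-1/p}$;

(c) $|5Q\cap\{\zeta>0\}\cap\{\varphi<1\}|\le C\delta^{p-1}$.
\end{lem}

\begin{proof}
Let $\Phi x=(\delta x_1,x')$. By Lemma \ref{l-lip} there is $h\in C_c^\infty(\rn)$ with $h>1$ on $\Phi(B_Q\setminus\Omega)$ and $\|h\|_p^p+\|\nabla h\|_p^p\le C\theta$. The function $\varphi=\min\{1,(2-2h\circ\Phi)_+\}$ satisfies (b).

For a row $[-\frac32,\frac32]\times S$ put $P_S=[-\frac52\delta,\frac52\delta]\times3S$. These boxes have bounded overlap, and all their sides are comparable to $\delta$. Let $G_1(Q)$ be the union of the rows with $|h|_{P_S}\le1/4$. For any other row we have $\delta^n\le C\int_{P_S}|h|^p$. Therefore
$$|3Q\setminus G_1(Q)|\le\frac C\delta\int_{\{|y_1|\le5\delta/2\}}|h|^p\,dy\le C\sup_t\int_{\rr^{n-1}}|h(t,y')|^p\,dy'\le C\|h\|_p^{p-1}\|\partial_1h\|_p\le C\theta.$$
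Let $\zeta(x')=(1-\dist(x',G')/\delta)_+$, where $G'$ is the projection of $G_1(Q)$. Then (a) holds. For a row of $G_1(Q)$, the Poincar\'e inequality gives
$$|P_S\cap\{h>1/2\}|\le4^p\int_{P_S}|h-h_{P_S}|^p\le C\delta^p\int_{P_S}|\nabla h|^p.$$
The map $\Phi$ sends the set in (c) into the union of these sets, and its Jacobian is $\delta$. This proves (c).
\end{proof}

Write $\|g\|_{s,Q}:=|Q|^{-1/s}\|g\|_{L^s(\rn)}$. We call a continuous function $V\in W^{1,p_2}(\rn)$ an \emph{$i$-atom on $Q$} if
$$V=0\text{ outside }G_i(Q),\qquad|V|\le\ell(Q),\qquad\|\partial_iV\|_{p_2,Q}\le1,\qquad\|\nabla V\|_{p_2,Q}\le1/\delta.$$
Atoms need not vanish outside $\Omega$. They suffice to move mass between any two large subsets of $3Q$.

\begin{lem}\label{l-move}
There is $\theta_2=\theta_2(n,p)\in(0,\theta_1]$ with the following property. Let $Q$ be $\theta_2$-good, and let $E_+,E_-\subset3Q$ be measurable with $|E_\pm|\ge2^{-n-4}|Q|$. Then there is a field $\mathbf V=(V_1,\dots,V_n)$, with $V_i$ an $i$-atom on $Q$, such that
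$$\dv\mathbf V=f_+-f_-,\qquad f_\pm\ge0,\qquad f_\pm=0\text{ outside }E_\pm,\qquad\int f_+=\int f_-\ge c|Q|,$$
and the functions $f_\pm$ are bounded.
\end{lem}

\begin{proof}
Let $\ell(Q)=1$ and $G=\bigcap_iG_i(Q)$; we ignore the null set formed by the boundaries of the cells. With $z_i$ as in \eqref{zi}, let
$$\Pi:=\{(x,y)\in E_+\times E_-:\ z_i(x,y)\in G\text{ for }i=0,\dots,n\}.$$
For small $\theta_2$, Lemma \ref{l-rows} gives $|\Pi|\ge4^{-n-4}-(n+1)3^n|3Q\setminus G|\ge c$. Let $f_+(x)=|\{y:(x,y)\in\Pi\}|$ and $f_-(y)=|\{x:(x,y)\in\Pi\}|$. These functions are bounded by $3^n$, vanish outside $E_\pm\cap G$, and have integral $|\Pi|$.

Take a smooth function $b$ of integral one, supported inside one cell, with $|b|+\delta|\nabla b|\le C\delta^{-n}$. Let $b_z$ be its translate to the cell containing $z$, and put
$$F_i:=\iint_\Pi\big(b_{z_{i-1}(x,y)}-b_{z_i(x,y)}\big)\,dx\,dy,\qquad1\le i\le n.$$
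For each $j$, the pairs for which $z_j$ lies in a given cell form a set of measure at most $C\delta^n$. Hence $|F_i|+\delta|\nabla F_i|\le C$. The points $z_{i-1}$ and $z_i$ lie in the same row of $G_i(Q)$. So $F_i$ is supported in $G_i(Q)$ and has integral zero on every line parallel to the $i$-th axis. Its primitive $W_i$ along these lines is supported in $G_i(Q)$, and $|W_i|+|\partial_iW_i|+\delta|\nabla W_i|\le C$.

For $\mathbf W=(W_1,\dots,W_n)$ we have $\dv\mathbf W=\iint_\Pi(b_x-b_y)\,dx\,dy$. Thus $f_+-f_--\dv\mathbf W$ is bounded by $C$, vanishes outside $G$, and has integral zero on each cell. On each cell $P\subset G$, the solvability of $\mathrm{div}_{p_2,0}$ on a cube writes it as $\dv\mathbf W_P$, where $\mathbf W_P$ has zero boundary values and $\int_P|D\mathbf W_P|^{p_2}\le C|P|$. Since $p_2>n$, the field $\mathbf W_P$ is continuous and $|\mathbf W_P|\le C\delta$. It remains to divide $\mathbf W+\sum_P\mathbf W_P$ and $f_\pm$ by a large constant.
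\end{proof}

A family $\mathcal S$ of dyadic cubes is \emph{$\lambda$-sparse} if there are measurable sets $E_Q\subset\lambda Q$ with $|E_Q|\ge|Q|/\lambda$ and $\sum_{Q\in\mathcal S}\chi_{E_Q}\le\lambda$. We recall two standard estimates for such families. For $a\ge1$ we have $|g|_{aQ}\le CMg$ on $E_Q$, and so
\begin{equation}\label{S1}
\sum_{Q\in\mathcal S}(|g|_{aQ})^s|Q|\le C\|g\|_s^s,\qquad1<s<\infty.
\end{equation}
If each $h_Q$ is supported in $aQ$, then
\begin{equation}\label{S2}
\Big\|\sum_{Q\in\mathcal S}|h_Q|\Big\|_s^s\le C\sum_{Q\in\mathcal S}\|h_Q\|_{t,Q}^s|Q|,\qquad1<s<t<\infty.
\end{equation}
To see this, integrate against $g\in L^{s'}$, use H\"older's inequality, and apply \eqref{S1} to $|g|^{t'}$ with exponent $s'/t'>1$. The constants depend only on $n,s,t,a,\lambda$.

We come to the main step. A sparse sum of $i$-atoms can be replaced by a function in $W^{1,p}_0(\Omega)$ with almost the same $i$-th derivative.

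\begin{prop}\label{p-glue}
Let $\mathcal S$ be a finite $\lambda$-sparse family of $\theta_2$-good cubes and let $1\le i\le n$. For $Q\in\mathcal S$ let $V_Q$ be an $i$-atom on $Q$ and let $c_Q>0$. Put $\mathcal E=(\sum_Qc_Q^p|Q|)^{1/p}$. Then there is $w\in W^{1,p}_0(\Omega)$ with
$$\Big\|\partial_iw-\sum_{Q\in\mathcal S}c_Q\partial_iV_Q\Big\|_p\le CN\delta^\sigma\mathcal E,\qquad\|\nabla w\|_p\le CN\delta^{-1}\mathcal E,$$
where $\sigma=\sigma(n,p)>0$ and $C=C(n,p,\lambda)$.
\end{prop}

\begin{proof}
Let $i=1$ and $\tau=\delta^{1/(2q)}$. We may decrease $\sigma$ a finite number of times during the proof.

{\bf Step 1. Reduction to nonnegative functions.} Consider one cube $Q$, normalized as in Lemma \ref{l-rows}. Let $\xi(t)=\min\{1,(\frac52-|t|)_+\}$ and $\psi(x)=\xi(x_1)\zeta(x')$. Then $\psi=1$ on $G_1(Q)$ and $\psi=0$ outside $5Q$. Put
$$\alpha_Q:=2\psi+V_Q,\qquad\beta_Q:=\varphi\alpha_Q,\qquad Y_Q:=\{\beta_Q\le\tau\}.$$
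We have $\psi\le\alpha_Q\le3\psi$, and $\beta_Q$ has compact support in $\Omega$. The derivative $\partial_1\alpha_Q$ is bounded in $L^{p_2}$ and vanishes a.e.\ outside $5Q\cap\{\zeta>0\}$. By Lemma \ref{l-rows}(c) and H\"older's inequality,
$$\|\chi_{\{\varphi<1\}}\partial_1\alpha_Q\|_{p_1}\le C\delta^\sigma.$$
Together with Lemma \ref{l-rows}(b), this bounds $\partial_1(\alpha_Q-\beta_Q)=(1-\varphi)\partial_1\alpha_Q-\alpha_Q\partial_1\varphi$ by $C\delta^\sigma$ in $L^p$. On $Y_Q\cap\{\varphi=1\}$ we have $\psi\le\tau<1$, so $\partial_1\alpha_Q=2\xi'\zeta$ a.e.\ there. At such points either $\zeta\le\sqrt\tau$ or $\xi\le\sqrt\tau$, and the latter holds on a subset of $5Q$ of measure at most $C\sqrt\tau$. So $\|\chi_{Y_Q}\partial_1\alpha_Q\|_{p_1}\le C\delta^\sigma$.

Scaling back, we have for each $Q\in\mathcal S$
\begin{gather}
0\le\beta_Q\le\alpha_Q\le3\ell(Q)\chi_{5Q},\qquad Y_Q=\{\beta_Q\le\tau\ell(Q)\},\label{a1}\\
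\|\partial_1\alpha_Q\|_{p_2,Q}\le C,\qquad\|\nabla\alpha_Q\|_{p_2,Q}+\|\nabla\beta_Q\|_{p,Q}\le C/\delta,\label{a2}\\
\|\partial_1(\alpha_Q-\beta_Q)\|_{p,Q}+\|\chi_{Y_Q}\partial_1\alpha_Q\|_{p_1,Q}\le C\delta^\sigma.\label{a3}
\end{gather}
It suffices to prove the proposition with $\alpha_Q$ in place of $V_Q$. Indeed, $V_Q$ is the difference of the functions $\alpha_Q$ built from the atoms $V_Q$ and $0$.

{\bf Step 2. Majorants for the small scales.} For $k\in\mathbb Z$ let $\alpha_k$ and $\beta_k$ be the sums of $c_Q\alpha_Q$ and $c_Q\beta_Q$ over the cubes $Q\in\mathcal S$ of side $2^{-k}$. The cubes $5Q$ of one generation have bounded overlap. Let $\Phi x=(\delta x_1,x')$ and
$$g:=\max_{Q\in\mathcal S}c_Q\chi_{B(\Phi x_Q,A\ell(Q))},\qquad\text{so that}\qquad\|g\|_p\le C\mathcal E.$$
If $x\in5Q$, then $g\ge c_Q$ on $B(\Phi x,\ell(Q))$. By \eqref{a1}, this gives $\alpha_j(x)\le C2^{-j}g_{B(\Phi x,2^{-j})}$. Define $T_k(x):=C_2I_{2^{1-k-N}}g(\Phi x)$. For large $C_2=C_2(n)$, \eqref{Ilow} yields
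\begin{equation}\label{T1}
T_k\ge\sum_{j\ge k+N}\alpha_j.
\end{equation}
By \eqref{Iup}, the function $\Gamma:=C\delta\,(Mg+\mathcal R^*g)\circ\Phi$ satisfies, for all $k$ and a.e.,
\begin{equation}\label{T2}
2^kT_k+|\partial_1T_k|+\delta|\nabla T_k|\le\Gamma,\qquad\text{while}\qquad\|\Gamma\|_p\le C\delta^{1/q}\mathcal E.
\end{equation}

{\bf Step 3. Definition of $w$.} Split the generations occurring in $\mathcal S$ into at most $N$ residue classes modulo $N$. For a class $J$ and $k\in J$ put
$$H_k:=\beta_k+\sum_{j\in J,\,j>k}\alpha_j-T_k,\qquad w_J:=\max\Big\{0,\max_{k\in J}H_k\Big\},\qquad w:=\sum_Jw_J.$$
By \eqref{T1}, $\beta_k-T_k\le H_k\le\beta_k$. Thus $w_J\in W^{1,p}(\rn)$ and $0\le w_J\le\max_k\beta_k$. So $w$ has compact support in $\Omega$, and $w\in W^{1,p}_0(\Omega)$.

If $w_J(x)>0$, let $k(x)$ be the least $k\in J$ with $w_J(x)=H_k(x)$. Otherwise let $k(x)=\infty$. Almost everywhere, $\nabla w_J=\nabla H_k$ on $\{k(x)=k\}$ and $\nabla w_J=0$ on $\{k(x)=\infty\}$. In particular,
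$$|\nabla w_J|\le\sup_k|\nabla\beta_k|+\sum_Qc_Q|\nabla\alpha_Q|+\Gamma/\delta.$$
We estimate the first term by $(\sum_k|\nabla\beta_k|^p)^{1/p}$ and the bounded overlap within generations, and the second by \eqref{S2}. Then \eqref{a2} and \eqref{T2} give $\|\nabla w_J\|_p\le C\delta^{-1}\mathcal E$. This proves the bound for $\nabla w$.

{\bf Step 4. The error.} We claim that
\begin{equation}\label{lost}
\beta_j(x)\le2T_j(x)\qquad\text{if }j\in J\text{ and }j<k(x).
\end{equation}
Indeed, $\beta_j-T_j\le H_j\le w_J$. Either $w_J(x)=0$, or $k=k(x)$ is finite and $k\ge j+N$. In the second case $w_J(x)\le\beta_k(x)\le\alpha_k(x)\le T_j(x)$ by \eqref{T1}. The claim follows.

Let $X_Q:=5Q\cap\{2\Gamma\ge\tau c_Q\}$. If $x\in5Q$ and $\ell(Q)=2^{-j}$ with $j$ as in \eqref{lost}, then $c_Q\beta_Q(x)\le2\ell(Q)\Gamma(x)$, so $x\in Y_Q\cup X_Q$. Compare $\partial_1w_J$ with $\sum_{j\in J}\partial_1\alpha_j$. The terms with $j>k(x)$ agree, and the term with $j=k(x)$ has $\beta_j$ in place of $\alpha_j$. Summing over $J$, we obtain a.e.
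\begin{equation}\label{err}
\Big|\partial_1w-\sum_Qc_Q\partial_1\alpha_Q\Big|\le N\sup_k|\partial_1(\alpha_k-\beta_k)|+N\Gamma+\sum_Qc_Q(\chi_{Y_Q}+\chi_{X_Q})|\partial_1\alpha_Q|.
\end{equation}
The first two terms have $L^p$-norm at most $CN\delta^\sigma\mathcal E$, by \eqref{a3} and \eqref{T2}; the supremum is treated as in Step 3. The sum with $Y_Q$ has norm at most $C\delta^\sigma\mathcal E$, by \eqref{S2} and \eqref{a3}. For the sum with $X_Q$, H\"older's inequality, \eqref{S1} and \eqref{T2} give
$$\sum_Qc_Q^p|X_Q|\le\frac2\tau\sum_Qc_Q^{p-1}\int_{5Q}\Gamma\le\frac C\tau\,\mathcal E^{p-1}\|\Gamma\|_p\le C\tau\mathcal E^p.$$
Put $\nu=p/p_1-p/p_2\in(0,1)$. By \eqref{S2} with $t=p_1$, \eqref{a2} and H\"older's inequality,
$$\Big\|\sum_Qc_Q\chi_{X_Q}|\partial_1\alpha_Q|\Big\|_p^p\le C\sum_Qc_Q^p|Q|\Big(\frac{|X_Q|}{|Q|}\Big)^\nu\le C\tau^\nu\mathcal E^p.$$
All the terms in \eqref{err} are now estimated.
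\end{proof}

It remains to produce a sparse family from a given $u\in L^q(\Omega)$, which is extended by zero. For each dyadic cube $Q$ fix a median $\mu_Q$ of $u$ on $Q$. Thus each of the sets $\{u\ge\mu_Q\}$ and $\{u\le\mu_Q\}$ contains at least half of $Q$. Let
$$\omega_Q:=\min\big\{t\ge0:\ |3Q\cap\{|u-\mu_Q|>t\}|\le2^{-n-3}|Q|\big\}.$$
If $|u-a|\le t$ on more than half of a cube $R$, then $|\mu_R-a|\le t$. A neighbour $R$ of $Q$ with $\ell(R)\le\ell(Q)$ lies in $3Q$ and has $|R|\ge2^{-n}|Q|$. Therefore
\begin{equation}\label{nb}
|\mu_Q-\mu_R|\le\omega_Q+\omega_R\qquad\text{for all neighbours }Q,R.
\end{equation}
The stopping argument in the next lemma is adapted from \cite{le10}.

\begin{lem}\label{l-sparse}
Let $\Omega$ satisfy the $\theta$-chain condition and let $u\in L^q(\Omega)$. There is a $\lambda$-sparse family $\mathcal S$ of $C_1\theta$-good cubes such that
$$\|u-u_\Omega\|_{L^q(\Omega)}^q\le C\sum_{Q\in\mathcal S}\omega_Q^q|Q|,$$
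where $\lambda$ and $C$ depend only on $n,p,L$.
\end{lem}

\begin{proof}
For a dyadic cube $P$ let $\ch(P)$ be the family of maximal dyadic cubes $R\subset P$ with
$$|R\cap\{|u-\mu_P|>\omega_P\}|>2^{-n-2}|R|.$$
Their total volume is at most $|P|/2$. Call a $\theta$-good cube a \emph{root} if its parent is not $\theta$-good. We define $\tp(Q)$ for $\theta$-good cubes $Q$, starting with the largest ones. If $Q$ is a root, put $\tp(Q)=Q$. Otherwise let $P$ be the top of the parent of $Q$; put $\tp(Q)=Q$ if $Q\in\ch(P)$, and $\tp(Q)=P$ if not. By induction, $Q\subset\tp(Q)$, and $Q$ is not contained in any member of $\ch(\tp(Q))$. If $Q$ is not a root and $P$ is the top of its parent, it follows that $\{|u-\mu_P|>\omega_P\}$ occupies at most a quarter of $Q$. Hence
\begin{equation}\label{jump}
|\mu_Q-\mu_P|\le\omega_P.
\end{equation}

Let $\mathcal F$ be the family of all tops. For $P\in\mathcal F$ let $E_P$ be the set of points of $P\setminus Z_P$ that lie in no member of $\ch(P)$. By \eqref{big}, $|E_P|\ge|P|/4$. We check that these sets have overlap at most $m+1$. Let $P_1$ be the largest top with $x\in E_{P_1}$, and suppose that $x\in E_{P_2}$ with $\ell(P_2)\le2^{-m}\ell(P_1)$. All dyadic cubes $R$ with $x\in R\subset P_2$ are $\theta$-good by Lemma \ref{l-Z}(c), and none belongs to $\ch(P_2)$. So they all have top $P_2$, and no smaller top contains $x$. This proves the bound on the overlap.

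For each root fix a chain as in the chain condition. Let $\mathcal S$ consist of $\mathcal F$ and the cubes of these chains. To a cube $R\in\mathcal S\setminus\mathcal F$ assign the set $E_P$ of one root $P$ whose chain contains $R$. This shows that $\mathcal S$ is $\lambda$-sparse with $\lambda=\lambda(n,p,L)$.

Let $x\in\Omega$, and start from a $\theta$-good cube $Q\ni x$. If the current cube is not a root, move to the top of its parent and use \eqref{jump}. If it is a root, follow its chain and use \eqref{nb}. Stop on arriving at $Q_*$. Every move, except possibly the last, at least doubles the side, so we do arrive by \eqref{big}. For the same reason, each cube $R\in\mathcal S$ is used at most $C$ times, and those that are used satisfy $x\in aR$, where $C$ and $a$ depend only on $n,L$. Thus
$$|\mu_Q-\mu_{Q_*}|\le C\sum_{R\in\mathcal S}\omega_R\chi_{aR}(x).$$
All small dyadic cubes containing $x$ are $\theta$-good, and their medians tend to $u(x)$ if $x$ is a Lebesgue point. So the same bound holds for $|u(x)-\mu_{Q_*}|$ a.e.\ in $\Omega$. We conclude by \eqref{S2} and the inequality $\|u-u_\Omega\|_{L^q(\Omega)}\le2\|u-\mu_{Q_*}\|_{L^q(\Omega)}$.
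\end{proof}

\begin{proof}[Proof of Theorem \ref{t-suf}]
Take $\theta_2$ from Lemma \ref{l-move}. Constants may now depend on $L$. Let $u\in L^q(\Omega)$. Adding a constant on $\Omega$ does not change $[u]$, so we assume that $u_\Omega=0$. Let $\mathcal S$ be the family of $\theta_2$-good cubes given by Lemma \ref{l-sparse}, with the cubes for which $\omega_Q=0$ discarded. It does not depend on $N$.

Let $Q\in\mathcal S$. By the minimality of $\omega_Q$, we have $|3Q\cap\{|u-\mu_Q|\ge\omega_Q\}|\ge2^{-n-3}|Q|$. Since $\mu_Q$ is a median, there are sets $E_\pm\subset3Q$ with $|E_\pm|\ge2^{-n-4}|Q|$ and $\inf_{E_+}u-\sup_{E_-}u\ge\omega_Q$. The field $\mathbf V_Q$ from Lemma \ref{l-move} then satisfies
$$\int_\rn u\dv\mathbf V_Q\,dx\ge c\,\omega_Q|Q|.$$
Take a finite subfamily $\mathcal S'\subset\mathcal S$. Put $c_Q=\omega_Q^{q-1}$ and $\Sigma=(\sum_{\mathcal S'}\omega_Q^q|Q|)^{1/q}$, so that $\mathcal E=\Sigma^{q-1}$. Applying Proposition \ref{p-glue} to each component, we find $\mathbf w\in W^{1,p}_0(\Omega)^n$ with
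$$\Big\|\dv\mathbf w-\sum_{Q\in\mathcal S'}c_Q\dv\mathbf V_Q\Big\|_p\le CN\delta^\sigma\Sigma^{q-1},\qquad\|D\mathbf w\|_p\le CN\delta^{-1}\Sigma^{q-1}.$$
By density, $\int u\dv\mathbf w\le[u]\|D\mathbf w\|_p$. Consequently,
$$c\,\Sigma^q\le\int_\rn u\sum_{Q\in\mathcal S'}c_Q\dv\mathbf V_Q\,dx\le CN\big(\delta^\sigma\|u\|_q+\delta^{-1}[u]\big)\Sigma^{q-1}.$$
Divide by $\Sigma^{q-1}$, let $\mathcal S'$ increase to $\mathcal S$, and use Lemma \ref{l-sparse}. This gives
$$\|u\|_q\le CN2^{-\sigma N}\|u\|_q+CN2^N[u],$$
with $C=C(n,p,L)$. Choosing $N$ with $CN2^{-\sigma N}\le1/2$, we obtain \eqref{N}.
\end{proof}

\section{Proofs of Theorems \ref{t1.1} and \ref{t1.2}}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Put $\theta_0=2^{-n}\theta_2/C_1$. If (i) holds, then so does \eqref{N}. By Propositions \ref{p-nec} and \ref{p-chain}(b), $\Omega$ is $(p,\theta)$-John for all small $\theta$, and hence for all $\theta>0$. This is (ii), which contains (iii). If (iii) holds, Proposition \ref{p-chain}(a) gives the $(\theta_2/C_1)$-chain condition. Theorem \ref{t-suf} then gives \eqref{N}, and (i) follows. The dependence of the constants is recorded in the results used.
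\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
For $p>n$ a point has positive capacity, so $\rho_{p,\theta}=\rho$ when $\theta<\Capa_p(\{0\})$. Thus (i) and (ii) are equivalent by Theorem \ref{t1.1}.

That every John domain satisfies (iii) for all $p\in(1,\infty)$ is \cite[Theorem 3.1]{jkk14}, and (iii) implies (iv). Assume (iv) for one $p$. As in \cite{jkk14}, we argue by duality. Given $u\in C_c^\infty(\Omega)$ and $f\in L^p(\Omega)$, let $\mathbf v$ be the field associated with $f-f_\Omega$. Then
$$\Big|\int_\Omega f(u-u_\Omega)\Big|=\Big|\int_\Omega\mathbf v\cdot\nabla u\Big|\le C\|f\|_p\|\rho\nabla u\|_q.$$
So \eqref{P} holds on $C_c^\infty(\Omega)$ with $s=q$, and $\Omega$ is a John domain by Theorem \ref{t2.1}.
\end{proof}

The following example is a variant of the punctured domains in \cite{bk95}.

\begin{example}\label{ex}\rm
Let $K\subset(0,1)^n$ be a nonempty compact set with $\mathcal H^{n-1}(K)=0$. There is a bounded domain on which $\mathrm{div}_{p,0}$ is solvable if and only if $\Capa_p(K)=0$.
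\end{example}

Choose disjoint closed cubes $Q_j$ in the unit ball $B$ that converge to a point of $\partial B$. Divide $Q_j$ into $j^n$ equal cubes, and remove the scaled copy of $K$ from each of them. The removed set is closed in $B$ and $\mathcal H^{n-1}$-null, so what remains is a domain $\Omega$. If $\Capa_p(K)=0$, then $W^{1,p}_0(\Omega)=W^{1,p}_0(B)$, and $\mathrm{div}_{p,0}$ is solvable. If $\Capa_p(K)>0$, then for small $\theta$ we have $\rho_{p,\theta}\le\sqrt n\,\ell(Q_j)/j$ on $Q_j$, for every $j$. A curve from a point near the centre of $Q_j$ to a point $x_0\notin Q_j$ is still in $Q_j$ at time $\ell(Q_j)/4$. Definition \ref{d1.2} would thus require $c_J\le4\sqrt n/j$ for all large $j$. By Theorem \ref{t1.1}, $\mathrm{div}_{p,0}$ is not solvable.

\begin{proof}[Proof of Corollary \ref{c1.1}]
Let $1<s<p$. A cut-off and H\"older's inequality give $\kappa_s\le C\kappa_p^{s/p}$, with $C=C(n,p,s)$. So a $(p,\theta)$-John domain is $(s,C\theta^{s/p})$-John, and by Theorem \ref{t1.1} solvability for $p$ implies solvability for $s$. By Theorem \ref{t1.2}, solvability for one $p>n$ is equivalent to the John condition, and it implies solvability for all $p$. Hence the set of exponents has one of the listed forms.

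A ball gives $(1,\infty)$. A domain with an exterior power cusp and otherwise smooth boundary gives $\emptyset$. Indeed, it is not a John domain, and $\rho_{p,\theta}\le C\rho$ for small $\theta$ by Lemma \ref{l-cap}(a). Finally, let $1<p_0\le n$. Among the Cantor sets of Hausdorff dimension $n-p_0$, some have zero and some have positive $p_0$-capacity. All of them have zero $p$-capacity for $p<p_0$ and positive $p$-capacity for $p>p_0$; see \cite[Sections 5.1 and 5.3]{ah96}. With these sets, Example \ref{ex} gives $(1,p_0]$ and $(1,p_0)$, respectively.
\end{proof}

\end{document}
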